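\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{synopsis}[theorem]{Synopsis}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\D}{\mathrm D}
\newcommand{\bx}{\boxtimes}
\newcommand{\Weil}{\mathrm{Weil}}
\newcommand{\hol}{\mathrm{hol}}
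\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Lis}{Lis}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Drinfeld's lemma without Frobenius]{A criterion for the categorical K\"unneth formula,\\ and Drinfeld's lemma without Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cY$ be a prestack whose points are covered by a variety. We show that $\cY$ satisfies the categorical K\"unneth formula for constructible sheaves if and only if the support of every sheaf on $\A^1\times\cY$ is a finite union of products. This holds for \'etale sheaves with field coefficients, for holonomic $D$-modules with arbitrary singularities, and for holonomic arithmetic $D$-modules. For the quotient of a variety by any abstract group, the condition says that no periodic subvariety carries a nonconstant invariant rational function. We deduce that Drinfeld's lemma stays true when Frobenius is replaced by any endomorphism without such functions, for instance by any polarized endomorphism. For Frobenius itself we obtain the case $\ell=p$ of the K\"unneth formula for constructible Weil sheaves.
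\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For varieties $X$ and $Y$ over an algebraically closed field, the exterior product of constructible $\ell$-adic complexes defines a fully faithful functor
\begin{equation}\label{eq:intro}
\D(X)\otimes\D(Y)\longrightarrow \D(X\times Y).
\end{equation}
There are two familiar reasons why it is not an equivalence. The first is set-theoretic: the diagonal of $\A^1\times\A^1$ is not a finite union of products. The second is wild ramification: in characteristic $p$ the Artin--Schreier sheaf $\mathcal L_\psi(xy)$ is lisse on all of $\A^1\times\A^1$, and yet it cannot be built from exterior products. In characteristic $0$ the irregular connection $e^{xy}$ behaves in the same way.

Over a finite field, equivariance for the partial Frobenii removes both obstructions. For subsets this goes back to Lau and V.~Lafforgue \cite[Lemma 9.2.1]{Lau}, \cite[Lemme 8.12]{Lafforgue}. For local systems it is Drinfeld's lemma \cite{Drinfeld}, on which the construction of Galois representations from moduli of shtukas depends. Hemo, Richarz and Scholbach \cite{HRS} combine the two statements to prove that \eqref{eq:intro} becomes an equivalence for Weil sheaves.

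This paper determines for which spaces such a formula holds. We show that the second obstruction never occurs without the first, and that the first is always visible on the affine line (Theorem~\ref{thm:main}). In particular, the only property of Frobenius needed for Drinfeld's lemma is that a rational function $h$ with $h^{q^m}=h$ is constant.

\subsection{Definitions and results}
Fix an algebraically closed field $k$. A \emph{variety} is a quasi-projective $k$-scheme, and a \emph{point} is a $k$-point. Let $\D$ be one of the following theories, which are linear over a field $\Lambda$:
\begin{enumerate}[(a)]
\item constructible \'etale complexes, where $\Lambda$ is an algebraic extension of $\Q_\ell$ or $\F_\ell$ and $\ell$ is invertible in $k$;
\item holonomic complexes of $D$-modules, not necessarily regular, where $k$ has characteristic $0$ and $\Lambda=k$;
\item holonomic complexes of arithmetic $D$-modules in the sense of \cite{Abe}, where $k$ has characteristic $p>0$ and $\Lambda=W(k)[1/p]$.
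\end{enumerate}
Only the four properties in Definition~\ref{def:theory} enter the proof of the main theorem. By a \emph{sheaf} we mean an object in the heart of the constructible t-structure. Sheaves make sense on any prestack, that is, on any presheaf of $\infty$-groupoids on varieties.

\begin{definition}\label{def:kunneth}
A prestack $\cY$ is \emph{bounded} if some map from a variety to $\cY$ is surjective on isomorphism classes of points. A bounded prestack $\cY$ is a \emph{K\"unneth prestack} if, for every bounded prestack $\cX$, every sheaf on $\cX\times\cY$ has a finite filtration whose graded pieces are direct summands of exterior products.
\end{definition}

Algebraic stacks of finite type are bounded. So are quotients of a variety by an abstract group, by an endomorphism, or by any collection of correspondences.

\begin{theorem}\label{thm:main}
For a bounded prestack $\cY$ the following are equivalent.
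\begin{enumerate}
\item The support of every sheaf on $\A^1\times\cY$ is a finite union of products.
\item $\cY$ is a K\"unneth prestack.
\end{enumerate}
If $\D$ is given as a functor to symmetric monoidal stable $\infty$-categories, as in cases \textup{(a)} and \textup{(b)}, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item The exterior product induces an equivalence
\[
\D(\cX)\otimes_{\Perf_\Lambda}\D(\cY)\xrightarrow{\ \cong\ }\D(\cX\times\cY)
\]
for every bounded prestack $\cX$ such that $\D(\cX)$ or $\D(\cY)$ has finite-dimensional Hom spaces.
\end{enumerate}
\end{theorem}

The finiteness in (3) holds for varieties and is needed only for full faithfulness.

For dynamical systems, condition (1) takes a classical form. Let $\Gamma$ be an abstract group acting on a variety $Y$, or the monoid generated by one endomorphism $f$ of $Y$. A \emph{first integral} is a nonconstant rational function on an integral closed subvariety $Z\subset Y$ such that both $Z$ and the function are invariant under a subgroup of finite index, respectively under an iterate of $f$ (Definition~\ref{def:integral}).

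\begin{theorem}[Theorem~\ref{thm:dyn}, Corollary~\ref{cor:pi1}]\label{thm:dynintro}
If there is no first integral, then $Y/\Gamma$ is a K\"unneth prestack. The converse holds if $\Gamma$ is a group or $f$ is a universal homeomorphism. If there is no first integral and $X$, $Y$ are smooth and connected, then the Tannakian fundamental groups satisfy
\[
\pi(X\times Y/\Gamma)\cong\pi(X)\times\pi(Y/\Gamma).
\]
\end{theorem}

There are no first integrals for Frobenius, nor for any polarized endomorphism. The quotient of a connected Shimura variety by its Hecke correspondences is also a K\"unneth prestack (Example~\ref{ex:dyn}). For a group action, the theorem shows that the validity of the K\"unneth formula does not depend on $\D$. The absence of invariant rational functions is the hypothesis of the conjectures on Zariski dense orbits \cite{AmerikCampana,MedvedevScanlon}; we use no result in that direction.

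\begin{example}\label{ex:intro}
Let $\Z$ act on $Y=\A^1$ by $y\mapsto ty$, where $t\in k^\times$. If $t$ has finite order $m$, then $y^m$ is a first integral. The sheaf $\mathcal L_\psi(xy^m)$, or $e^{xy^m}$ in characteristic $0$, is equivariant and is not built from exterior products. Its Fourier transform in $x$ is supported on the graph of $\pm y^m$, which violates (1). If $t$ is not a root of unity, there is no first integral and the K\"unneth formula holds.
\end{example}

Taking Frobenius in case (a) gives a new proof of \cite[Theorem 1.3]{HRS} for constructible sheaves with field coefficients on quasi-projective schemes. It uses neither Drinfeld's lemma nor Lang's theorem. In case (c) we obtain the $p$-adic counterpart.

\begin{theorem}[Corollary~\ref{cor:weil}]\label{thm:padic}
Let $X_1,\dots,X_n$ be quasi-projective $\F_q$-schemes and $K=W(\overline\F_q)[1/p]$. For holonomic complexes of arithmetic $D$-modules with partial Frobenius structures, the exterior product induces an equivalence
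\[
\D_\hol(X_1^\Weil)\otimes_{\Perf_K}\dots\otimes_{\Perf_K}\D_\hol(X_n^\Weil)\xrightarrow{\ \cong\ }\D_\hol(X_1^\Weil\times\dots\times X_n^\Weil).
\]
\end{theorem}

For the lisse objects of this theory, overconvergent $F$-isocrystals, Drinfeld's lemma is due to Kedlaya and Kedlaya--Xu \cite{Kedlaya,KedlayaXu}. A version for fundamental groups of algebraic stacks, again with partial Frobenii, is in \cite{Zhang}. Richarz and Scholbach \cite{RS} give sufficient conditions for the K\"unneth formula on ind-dualizable objects in a six functor formalism. Their conditions require the projection to preserve dualizability. In Theorem~\ref{thm:main} the condition concerns only subsets, and it is also necessary.

The main step of the proof is Proposition~\ref{prop:embed}. Given a sheaf $M$ on $X\times\cY$, we consider the set of pairs $(z,y)$ such that the fibre $M_y$ embeds, on an open subset of $X$, into a power of the fibre $M_z$. This set contains the diagonal, and it is controlled by the support of an auxiliary sheaf. Condition (1) then shows that finitely many $z$ suffice for all $y$. Adjoints of pullback along a projection are used to detect exterior products in \cite[Appendix A]{GKRV} and in \cite{KedlayaXu,RS}. The comparison of pairs of fibres is analogous to the proof of Tao's algebraic regularity lemma \cite{Tao}.

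\begin{remark}
We treat only field coefficients, whereas \cite{HRS} also allows finite rings and rings of integers. We do not prove the K\"unneth formula for Weil motives, which is proposed in \cite[Remark 1.5]{HRS} and conjectured in \cite{RS}. Our argument takes kernels, so it needs a t-structure.
\end{remark}

\section{Recollections on constructible sets}

A subset $Z$ of a product of sets $I\times J$ is \emph{rectangular} if it is a finite union of products. This holds if and only if its slices $Z_j\subset I$, $j\in J$, take finitely many values, and also if and only if its slices $Z^i\subset J$, $i\in I$, do.

A map $S(k)\to k^n$, for a variety $S$, is \emph{constructible} if its graph is. Let $p$ be the characteristic exponent of $k$. We use two standard facts, see \cite[Section 3.2]{Marker}. The second is elimination of imaginaries for algebraically closed fields.
\begin{enumerate}[(E1)]
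\item If $S$ is integral and $g\colon S(k)\to k$ is constructible, then some power $g^{p^r}$ is a regular function on a dense open subset.
\item If $Z\subset (S\times T)(k)$ is constructible, there is a constructible map $g\colon S(k)\to k^n$ such that $g(s)=g(s')$ if and only if $Z^s=Z^{s'}$.
\end{enumerate}

\begin{lemma}\label{lem:curve}
Let $Z\subset(X\times Y)(k)$ be constructible and not rectangular. Then there is a smooth connected locally closed curve $C\subset X$ such that $Z\cap(C\times Y)(k)$ is not rectangular.
\end{lemma}

\begin{proof}
Choose $g\colon X(k)\to k^n$ as in (E2). Its image is infinite. By (E1) and Noetherian induction, a power of some coordinate of $g$ is a nonconstant regular function on some integral locally closed subvariety. Take for $C$ a smooth connected curve in this subvariety on which the function is nonconstant.
\end{proof}

A \emph{stratification} of a variety is a partition of its points into smooth connected locally closed subvarieties $S_1,\dots,S_r$ such that every union $S_1\cup\dots\cup S_i$ is open. Any two stratifications have a common refinement.

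\section{Lisse and constructible sheaves}

Throughout, $\Lambda$ is a perfect field.

\begin{definition}\label{def:theory}
A \emph{coefficient theory} assigns to each variety $S$ a $\Lambda$-linear symmetric monoidal triangulated category $\D(S)$, and to each morphism $f$ a symmetric monoidal exact functor $f^*$, compatibly with composition. We require the following.
\begin{enumerate}[(C1)]
\item Each $\D(S)$ has a bounded t-structure, with heart $\Cons(S)$, and all $f^*$ are t-exact. The category $\D(\Spec k)$ is the bounded derived category of finite-dimensional vector spaces with its usual t-structure. An object whose stalks at all points vanish is zero.
\item For smooth $f$, the functor $f^*$ has a left adjoint $f_\sharp$. For a closed immersion $i$, the functor $i^*$ has a right adjoint $i_*$. In both cases the base change maps are isomorphisms for every base change.
\item For smooth $S$ there is a strictly full subcategory $\Lis(S)\subset\Cons(S)$ of \emph{lisse} sheaves. Its objects are dualizable and have locally constant stalk dimension. It contains the unit and is stable under kernels, cokernels, extensions, tensor products, duals, and pullback to smooth varieties. Every object of $\Cons(S)$ is lisse on a dense open subset.
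\item For $A,A'\in\D(S)$, the graded space $\Hom^*(A,A')=\bigoplus_n\Hom(A,A'[n])$ is finite-dimensional. For $B,B'\in\D(T)$, the exterior product gives an isomorphism
\[
\Hom^*(A,A')\otimes_\Lambda\Hom^*(B,B')\cong\Hom^*(A\bx B,A'\bx B').
\]
\end{enumerate}
An \emph{enhancement} is a lift of $\D$ to a functor with values in $\Lambda$-linear symmetric monoidal idempotent complete stable $\infty$-categories.
\end{definition}

\begin{synopsis}\label{syn}
The theories (a), (b), (c) of the introduction are coefficient theories. Each has six functors. In each, (C2) follows from proper base change and Poincar\'e duality: one has $f_\sharp=f_!(d)[2d]$ in relative dimension $d$, and the trace map is compatible with base change. For (C4), the space $\Hom^*(A,A')$ is dual to the compactly supported cohomology of $A\otimes\mathbb DA'$, and both Verdier duality $\mathbb D$ and compactly supported cohomology commute with $\bx$.
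\begin{enumerate}[(a)]
\item For \'etale complexes we take the usual t-structure and the usual lisse sheaves; see \cite{SGA4half}. An enhancement is constructed in \cite{HRScons}.
\item For holonomic $D$-modules see \cite[Chapters 2 and 3]{HTT}. We put $f^*=\mathbb Df^!\mathbb D$ and $A\otimes A'=\Delta^*(A\bx A')$. The lisse sheaves are the vector bundles with integrable connection, placed in degree $\dim S$. The constructible t-structure is glued from these along stratifications; compare \cite{Kashiwara}. An enhancement is obtained from \cite{GR} by duality.
\item For arithmetic $D$-modules, $\D(S)$ is the category $D^{\mathrm b}_\hol(S/\Lambda)$ of \cite[Section 1.1]{Abe}. It is generated by the overholonomic modules that admit a Frobenius structure, but no such structure is part of the data. Our $f^*$ is the functor $f^+$ there. The lisse sheaves are the overconvergent isocrystals in this category. See \cite[1.1.3, 1.1.4 and 2.4.15]{Abe} for the six functors, duality and lisse objects, \cite[Section 1.3]{Abe} for the constructible t-structure, \cite[Section 1.5]{Abe} for the trace map and Poincar\'e duality, and \cite[Section 1]{AbeCaro} for exterior products and generic smoothness.
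\end{enumerate}
\end{synopsis}

Fix a coefficient theory. By (C1), exactness of a sequence in $\Cons(S)$ and equality of two morphisms can be tested on stalks, and $\otimes$ is t-exact. The dimension of the stalk of $M$ at a point is called its \emph{rank} there. By (C3) the rank is constant along a stratification, so it is bounded and $\supp M$ is constructible. We write $\bigwedge^rM$ for the image of the antisymmetrizer on $M^{\otimes r}$. Its stalks are the exterior powers of the stalks of $M$.

For smooth $f$, the functor $f_\natural=H^0f_\sharp$ is left adjoint to $f^*$ on the hearts and commutes with base change. For an open immersion $j$ with closed complement $i$, base change shows that $j_\sharp$ and $i_*$ have the stalks of an extension by zero. Hence they are t-exact, they commute with exterior products, and
\[
0\longrightarrow j_\sharp j^*M\longrightarrow M\longrightarrow i_*i^*M\longrightarrow0
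\]
is exact for every sheaf $M$. Composing them defines extension by zero along any locally closed immersion. If $\pi$ is finite \'etale, each stalk of $\pi_\natural M$ is the sum of the stalks of $M$ in the corresponding fibre.

\section{Sheaves on prestacks}

\subsection{Definitions}
For a prestack $\cY$ put $|\cY|=\pi_0\cY(k)$. A \emph{chart} is a map $Y\to\cY$ from a variety such that $Y(k)\to|\cY|$ is surjective. All prestacks below are bounded, that is, they have a chart. Define
\[
\Cons(\cY)=\lim_{T\to\cY}\Cons(T),
\]
the limit over all varieties mapping to $\cY$. This is an abelian category. Exactness and equality of morphisms can again be tested on stalks, and hence on a chart. Supports are subsets of $|\cY|$. Since products of prestacks commute with colimits,
\[
\Cons(\cX\times\cY)=\lim_{S\to\cX}\Cons(S\times\cY)=\lim_{S\to\cX}\ \lim_{T\to\cY}\Cons(S\times T).
\]
By (C2), the functors $f_\natural$, their adjunction maps, and extension by zero remain available after taking the product with a prestack.

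For $M\in\Cons(\cX\times\cY)$ and points $x$, $y$ we denote the two kinds of fibres by
\[
M_y\in\Cons(\cX),\qquad M^x\in\Cons(\cY).
\]

Given an enhancement, put $\D(\cY)=\lim_{T\to\cY}\D(T)$. The transition functors are t-exact, so $\D(\cY)$ has a t-structure with heart $\Cons(\cY)$. It is bounded because $\cY$ has a chart.

\subsection{Sheaves with a fixed stratification}
Let $\tau$ be a stratification of a chart of $\cY$. Let $\Cons_\tau(\cY)$ be the full subcategory of sheaves whose pullback to every stratum is lisse. It is stable under kernels, cokernels and extensions. Choose points $y_1,\dots,y_r$, one in each stratum. Then
\[
\omega(B)=B_{y_1}\oplus\dots\oplus B_{y_r}
\]
is an exact faithful functor from $\Cons_\tau(\cY)$ to finite-dimensional vector spaces. In particular all objects of $\Cons_\tau(\cY)$ have finite length.

For $B\in\Cons_\tau(\cY)$, let $\langle B\rangle$ be the full subcategory of subquotients, in $\Cons_\tau(\cY)$, of the powers $B^{\oplus n}$. The functor $\omega$ identifies $\langle B\rangle$ with the category of finite-dimensional modules over a finite-dimensional algebra \cite[Lemma 2.13]{DM}. The free module of rank one is an object $P_B\in\langle B\rangle$ that corepresents $\omega$ on $\langle B\rangle$. This gives natural epimorphisms
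\begin{equation}\label{eq:ev}
\ev\colon\omega(N)\otimes P_B\longrightarrow N,\qquad N\in\langle B\rangle.
\end{equation}
If $\langle B\rangle\subset\langle B'\rangle$, there is a unique map $\rho\colon P_{B'}\to P_B$ compatible with \eqref{eq:ev}. It induces a bijection $\Hom(P_B,N)\to\Hom(P_{B'},N)$ for $N\in\langle B\rangle$. Taking $N=\operatorname{coker}\rho$ shows that $\rho$ is an epimorphism.

The next lemma lets us pass from varieties to prestacks. It assumes nothing about $\cX$ and $\cY$ beyond boundedness, so it may be applied with the factors in either order.

\begin{lemma}\label{lem:descent}
Let $M\in\Cons(\cX\times\cY)$ satisfy $M^x\in\Cons_\tau(\cY)$ for all $x$. Suppose that for every variety $S\to\cX$ the pullback $M_S$ of $M$ to $S\times\cY$ is a quotient of some $A\bx B$ with $A\in\Cons(S)$ and $B\in\Cons_\tau(\cY)$. Then there is an epimorphism
\[
(M_{y_1}\oplus\dots\oplus M_{y_r})\bx P\longrightarrow M
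\]
with $P\in\Cons_\tau(\cY)$.
\end{lemma}

\begin{proof}
Write $\Omega=\bigoplus_iM_{y_i}$, so that $\Omega_x=\omega(M^x)$. The hypothesis for a chart of $\cX$ gives $B_0\in\Cons_\tau(\cY)$ with $M^x\in\langle B_0\rangle$ for all $x$. Put $P=P_{B_0}$. We claim that for every variety $S\to\cX$ there is a map $\Omega|_S\bx P\to M_S$ whose fibre at each point $s$ is $\ev\colon\omega(M^s)\otimes P\to M^s$. Such a map is unique and is an epimorphism, as one sees on stalks. By uniqueness these maps are compatible with pullback in $S$, so the claim proves the lemma.

Choose an epimorphism $\pi\colon A\bx B\to M_S$ with $B\in\Cons_\tau(\cY)$, and put $P'=P_{B\oplus B_0}$. Restricting $\pi$ to the points $y_i$ gives an epimorphism $\omega(\pi)\colon A\otimes\omega(B)\to\Omega|_S$. Consider
\[
\alpha=\pi\circ(\id_A\bx\ev)\colon (A\otimes\omega(B))\bx P'\to M_S,\qquad
\beta=\omega(\pi)\bx\rho\colon (A\otimes\omega(B))\bx P'\to\Omega|_S\bx P.
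\]
The map $\beta$ is an epimorphism. Naturality of \eqref{eq:ev} gives $\alpha^s=\ev\circ\beta^s$ for every point $s$. Hence $\alpha$ vanishes on $\ker\beta$, and the induced map has the required fibres.
\end{proof}

\section{The categorical K\"unneth formula}

We prove Theorem~\ref{thm:main} for an arbitrary coefficient theory. Given stratifications $\sigma$ and $\tau$ of charts of $\cX$ and $\cY$, let $\cC_{\sigma,\tau}$ be the full subcategory of sheaves $M$ on $\cX\times\cY$ such that
\[
M_y\in\Cons_\sigma(\cX)\ \text{ for all }y,\qquad M^x\in\Cons_\tau(\cY)\ \text{ for all }x.
\]
It is stable under kernels, cokernels and extensions. Its objects have constant rank on each product of strata, so they have finite length. The implication from (1) to (2) is contained in the following statement.

\begin{theorem}\label{thm:abelian}
Assume that every sheaf on $\A^1\times\cY$ has rectangular support. Let $\cX$ be a bounded prestack.
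\begin{enumerate}[\upshape(i)]
\item Every sheaf on $\cX\times\cY$ lies in some $\cC_{\sigma,\tau}$.
\item Every object of $\cC_{\sigma,\tau}$ is a quotient of $A\bx B$ for some $A\in\Cons_\sigma(\cX)$ and $B\in\Cons_\tau(\cY)$.
\item Every simple object of $\cC_{\sigma,\tau}$ is a direct summand of $A\bx B$ for some simple objects $A\in\Cons_\sigma(\cX)$ and $B\in\Cons_\tau(\cY)$.
\end{enumerate}
\end{theorem}

\subsection{Full faithfulness}

\begin{lemma}\label{lem:ff}
For $A,A'\in\Cons(\cX)$ and $B,B'\in\Cons(\cY)$,
\[
\Hom(A,A')\otimes_\Lambda\Hom(B,B')\cong\Hom(A\bx B,A'\bx B').
\]
Given an enhancement, the functor $\D(\cX)\otimes_{\Perf_\Lambda}\D(\cY)\to\D(\cX\times\cY)$ is fully faithful if $\D(\cX)$ or $\D(\cY)$ has finite-dimensional Hom spaces.
\end{lemma}

\begin{proof}
By (C4), the right side of the first formula is $\lim_S\lim_T\big(\Hom_S(A,A')\otimes\Hom_T(B,B')\big)$. The spaces $\Hom_S(A,A')$ are finite-dimensional. So is $\Hom_\cY(B,B')$, because it embeds in the Hom space on a chart. We may therefore move first the inner and then the outer limit inside the tensor product.

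For the second statement it suffices to prove the same formula for $\RHom$ and arbitrary objects of $\D(\cX)$, $\D(\cY)$. By symmetry assume that $\D(\cY)$ has finite-dimensional Hom spaces. The complexes $\RHom_S(A,A')$ are perfect, which takes care of the inner limit. They are bounded below uniformly in $S$. The complex $\RHom_\cY(B,B')$ is bounded below and has finite-dimensional cohomology in each degree. Tensoring with such a complex commutes with limits of uniformly bounded below complexes, which takes care of the outer limit.
\end{proof}

\subsection{Supports}

\begin{proposition}\label{prop:line}
If every sheaf on $\A^1\times\cY$ has rectangular support, then so does every sheaf on $X\times\cY$, for every variety $X$.
\end{proposition}

\begin{proof}
Suppose that $M\in\Cons(X\times\cY)$ has nonrectangular support. Pull back to a chart of $\cY$ and apply Lemma~\ref{lem:curve}. This reduces us to the case of a smooth connected curve $X$. The rank functions $r_y$ of the fibres $M_y$ are uniformly bounded, and infinitely many of them are distinct. Hence there is an integer $r$ such that infinitely many distinct $r_y$ have generic value $r$. Let $\Sigma\subset|\cY|$ be the set of all $y$ with this generic value. For $y\in\Sigma$ the sets
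\[
D_y^+=\{x: r_y(x)>r\},\qquad D_y^-=\{x:r_y(x)<r\}
\]
are finite, and at least one of $D^\pm=\bigcup_{y\in\Sigma}D_y^\pm$ is infinite. This remains true after removing finitely many points from $X$. If $D^+$ is finite, remove it. After removing further points we may assume that there is a finite \'etale map $\pi\colon X\to U$, of degree $e$, onto an open subset of $\A^1$.

If $D^+$ is infinite, put $N=\pi_\natural\bigwedge^{r+1}M$. Then $\supp N_y=\pi(D_y^+)$ for $y\in\Sigma$. Otherwise $D^+$ is empty and $D^-$ is infinite. For $y\in\Sigma$ the sheaf $\bigwedge^rM_y$ then has rank $0$ on $D_y^-$ and rank $1$ elsewhere. Putting $N=\bigwedge^e\pi_\natural\bigwedge^rM$, we get $\supp N_y=U\setminus\pi(D_y^-)$.

A family of finite sets with infinite union has infinitely many distinct members. So in both cases the extension by zero of $N$ to $\A^1\times\cY$ has nonrectangular support.
\end{proof}

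\subsection{Comparing the fibres}
In this subsection $\cY$ satisfies the hypothesis of Theorem~\ref{thm:abelian}.

\begin{proposition}\label{prop:embed}
Let $X$ be a smooth connected variety and $M\in\Cons(X\times\cY)$. Then there are a dense open $U\subset X$, sheaves $L\in\Lis(U)$ and $H\in\Cons(\cY)$, and a monomorphism
\[
M|_{U\times\cY}\longrightarrow L\bx H.
\]
\end{proposition}

\begin{proof}
By (C3) and Noetherian induction, a chart of $\cY$ has a stratification with the following property. For each stratum $V$ there is an open subset $W\subset X\times V$, surjecting onto $V$, on which the pullback $E$ of $M$ is lisse. Fix one stratum. For $z\in V(k)$, the fibre $W_z$ is a dense open subset of $X$ and $E_z=M_z|_{W_z}$.

Consider the projections $a\colon W\times\cY\to X\times\cY$ and $b\colon W\times\cY\to V\times\cY$. Regard $E$ as a sheaf on $W\times\cY$ by pullback from $W$, and put
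\[
\cH=b_\natural(E^\vee\otimes a^*M)\in\Cons(V\times\cY).
\]
The unit of the adjunction and the duality between $E$ and $E^\vee$ give a map
\[
u\colon a^*M\longrightarrow E\otimes b^*\cH.
\]
By base change, its restriction over a point $(z,y)$ of $V\times\cY$ is a map
\[
u_{z,y}\colon M_y|_{W_z}\longrightarrow E_z\otimes\cH_{(z,y)}
\]
through which every morphism $M_y|_{W_z}\to E_z$ factors. When $y$ is the image of $z$, the identity of $E_z$ is such a morphism. Thus $u_{z,z}$ is a monomorphism.

Let $K=\ker u$, a sheaf on $W\times\cY$. The map $u_{z,y}$ is a monomorphism if and only if $\supp K_y\subset W(k)$ does not meet $W_z\times\{z\}$. By Proposition~\ref{prop:line}, only finitely many sets occur as $\supp K_y$. Choose a finite set $F\subset V(k)$ such that for each $y\in V(k)$ there is $z\in F$ with $\supp K_y=\supp K_z$. For this $z$, the set $\supp K_y$ misses $W_z\times\{z\}$ because $\supp K_z$ does. Hence $u_{z,y}$ is a monomorphism.

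For $z\in F$, restriction of $u$ gives a map $M|_{W_z\times\cY}\to E_z\bx\cH^z$. Collect these maps for all strata, and let $U$ be the intersection of the finitely many $W_z$ involved. For each point of $\cY$, one of the maps is a monomorphism on the fibre over that point. Their sum is therefore a monomorphism on $U\times\cY$. Its target is a direct summand of $\big(\bigoplus_zE_z|_U\big)\bx\big(\bigoplus_z\cH^z\big)$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $X$ be a variety and $M\in\Cons(X\times\cY)$. There is a stratification $\sigma$ of $X$ with the following property.
\begin{enumerate}
\item[$(*)$] For each stratum $U$, the sheaves $M_y|_U$ are lisse, and only finitely many isomorphism classes of simple objects of $\Lis(U)$ occur among their Jordan--H\"older constituents as $y$ varies.
\end{enumerate}
\end{corollary}

\begin{proof}
By Noetherian induction it suffices to find one nonempty open stratum, and we may assume that $X$ is smooth and connected. Apply Proposition~\ref{prop:embed} to $M$, and then to the cokernel of the resulting monomorphism. On a dense open $U$ we get an exact sequence
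\[
0\longrightarrow M|_{U\times\cY}\longrightarrow L\bx H\longrightarrow L'\bx H'
\]
with $L$, $L'$ lisse. So $M_y|_U$ is the kernel of a map from a power of $L$ to a power of $L'$. It is lisse, and its constituents are among those of $L$.
\end{proof}

\subsection{Factorizing sheaves}
The following criterion applies to a single sheaf on a product of two arbitrary varieties.

\begin{proposition}\label{prop:factor}
Let $X$, $T$ be varieties and $M\in\Cons(X\times T)$. Suppose that the fibres $M_t$ satisfy $(*)$ for a stratification $\sigma$ of $X$. Call $A\bx B$ a \emph{$\sigma$-product} if $A\in\Cons_\sigma(X)$ and $B\in\Cons(T)$.
\begin{enumerate}[\upshape(i)]
\item $M$ has a finite filtration whose graded pieces are direct summands of $\sigma$-products.
\item $M$ is a quotient of a $\sigma$-product.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Filtering $M$ by the extensions by zero of its restrictions to the strata, we may assume that $X$ is a single stratum. Let $L_1,\dots,L_n$ be the distinct simple constituents of the $M_t$, and let $b\colon X\times T\to T$ be the projection. Put $H_i=b_\natural(L_i^\vee\otimes M)$, and let
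\[
u_i\colon M\longrightarrow L_i\bx H_i
\]
come from the unit. By base change, the stalk of $H_i$ at $t$ is dual to $V_{i,t}=\Hom(M_t,L_i)$, and the fibre of $u_i$ is the tautological map $M_t\to\Hom_\Lambda(V_{i,t},L_i)$.

The division algebra $R_i=\End(L_i)$ is finite-dimensional over the perfect field $\Lambda$, hence separable. It acts on $L_i$ from the left and, through $L_i^\vee$, on $H_i$ from the right. Let $N_i\subset L_i\bx H_i$ be the image of a separability idempotent of $R_i\otimes_\Lambda R_i^{\mathrm{op}}$. It is a direct summand, with fibres $\Hom_{R_i}(V_{i,t},L_i)$. Now
\[
M_t\longrightarrow\bigoplus_i\Hom_{R_i}(V_{i,t},L_i)
\]
is the projection of $M_t$ onto its maximal semisimple quotient in $\Lis(X)$. Hence the $u_i$ define an epimorphism $M\to\bigoplus_iN_i$. Its kernel again satisfies $(*)$, and has smaller rank than $M$ on every nonzero fibre. We conclude by induction on the maximal rank.

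(ii) We first show the following. Let $N$ have a filtration as in (i), let $A\bx B$ be a $\sigma$-product, and let $\xi\in\Hom(A\bx B,N[1])$. Then $\xi$ vanishes on $A'\bx B'$ for some epimorphisms $A'\to A$ in $\Cons_\sigma(X)$ and $B'\to B$ in $\Cons(T)$.

If $N=A_1\bx B_1$ is a $\sigma$-product, then by (C4) the class $\xi$ is a finite sum of classes $\alpha\bx\beta$ in which $\alpha$ or $\beta$ has degree $1$. A class $\alpha\colon A\to A_1[1]$ defines an extension $A'$ of $A$ by $A_1$. This extension lies in $\Cons_\sigma(X)$, and $\alpha$ vanishes on it. The same construction applies to $\beta$, so we can kill the terms one after another. The case of a direct summand follows. If $N$ is an extension of $N''$ by $N'$, we first kill the image of $\xi$ in $\Hom(-,N''[1])$. After that $\xi$ comes from $\Hom(-,N'[1])$, and we kill this class in turn.

Now use induction on the length of the filtration in (i). Write $M$ as an extension of $M''$ by $M'$, where $M'$ has a shorter filtration and $M''$ is a direct summand of a $\sigma$-product $Q$. By the previous paragraph, after replacing $Q$ by a $\sigma$-product surjecting onto it, the epimorphism $Q\to M''$ lifts to $M$. By induction $M'$ is a quotient of a $\sigma$-product $Q'$. Then $M$ is a quotient of $Q\oplus Q'$, which is a direct summand of a $\sigma$-product.
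\end{proof}

\subsection{Essential surjectivity}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
(i) Let $X\to\cX$ and $Y\to\cY$ be charts. Corollary~\ref{cor:finite} gives a stratification $\sigma$ of $X$ satisfying $(*)$, so $M_y\in\Cons_\sigma(\cX)$ for all $y$. By Proposition~\ref{prop:factor}(i), the pullback of $M$ to $X\times Y$ is filtered by direct summands of finitely many sheaves $A_i\bx B_i$. Choose $\tau$ with $B_i\in\Cons_\tau(Y)$ for all $i$. Then $M^x\in\Cons_\tau(\cY)$ for all $x$.

(ii) Let $M\in\cC_{\sigma,\tau}$, let $S\to\cX$ be a variety, and let $M_S$ be the pullback to $S\times\cY$. Corollary~\ref{cor:finite} gives a stratification $\sigma'$ of $S$ satisfying $(*)$ for $M_S$. By Proposition~\ref{prop:factor}(ii), for every variety $T\to\cY$ the pullback of $M_S$ to $S\times T$ is a quotient of a $\sigma'$-product. Apply Lemma~\ref{lem:descent} with the factors interchanged. It gives an epimorphism
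\[
P\bx(M^{s_1}\oplus\dots\oplus M^{s_m})\longrightarrow M_S
\]
for some points $s_i$ of $S$. The second factor lies in $\Cons_\tau(\cY)$. As $S$ was arbitrary, Lemma~\ref{lem:descent} now applies to $M$ itself. It shows that $M$ is a quotient of $(\bigoplus_iM_{y_i})\bx P'$ with $P'\in\Cons_\tau(\cY)$. The first factor lies in $\Cons_\sigma(\cX)$.

(iii) Let $M$ be simple. By (ii) it is a quotient of some $A\bx B$. Composition series of $A$ and $B$ induce a filtration of $A\bx B$ in $\cC_{\sigma,\tau}$. Passing to the first step of this filtration with nonzero image in $M$, we may assume that $A$ and $B$ are simple.

By (ii), the kernel $K$ of $A\bx B\to M$ is the image of a map $g\colon A'\bx B'\to A\bx B$ with $A'\in\Cons_\sigma(\cX)$ and $B'\in\Cons_\tau(\cY)$. By Lemma~\ref{lem:ff} we have $g=\sum_i\alpha_i\bx\beta_i$. The image of $A'$ under $(\alpha_i)_i$ is a subobject of a power of the simple object $A$, so it is a power of $A$. The same holds for $B$. Hence $g$ factors through an epimorphism onto a power of $A\bx B$, and $K$ is the sum of the images of finitely many endomorphisms of $A\bx B$.

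The algebra $\End(A\bx B)=\End(A)\otimes_\Lambda\End(B)$ is semisimple because $\Lambda$ is perfect. So the right ideal generated by these endomorphisms is generated by an idempotent, whose image is $K$. Thus $K$ is a direct summand of $A\bx B$, and so is $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). By Theorem~\ref{thm:abelian}(i), every sheaf on $\cX\times\cY$ lies in some $\cC_{\sigma,\tau}$. By part (iii), a composition series in this category is a filtration as in Definition~\ref{def:kunneth}. This gives (2).

Assume (2). The functor in (3) is fully faithful by Lemma~\ref{lem:ff}. Its source is idempotent complete, so its essential image is a thick subcategory. By (2) this subcategory contains the heart of a bounded t-structure, so it is all of $\D(\cX\times\cY)$. This gives (3).

For the converses, consider the sheaves $M$ on $\A^1\times\cY$ for which there is a stratification $\sigma$ of $\A^1$ with $M_y\in\Cons_\sigma(\A^1)$ for all $y$. Such a sheaf has rectangular support, because each $\supp M_y$ is a union of strata. This class contains the exterior products and is stable under kernels, cokernels and extensions. So (2) implies (1). The complexes with all cohomology sheaves in this class form a thick subcategory containing the exterior products. So (3) for $\cX=\A^1$ implies (1) as well.
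\end{proof}

\section{Equivariant sheaves}

\subsection{First integrals}

\begin{proposition}\label{prop:moduli}
Let $Y\to\cY$ be a chart. Suppose that every constructible function $Y(k)\to k$ that factors through $|\cY|$ has finite image. Then $\cY$ is a K\"unneth prestack, for every coefficient theory.
\end{proposition}

\begin{proof}
Let $M$ be a sheaf on $\A^1\times\cY$. By (E2) there is a constructible map $g\colon Y(k)\to k^n$ such that $g(y)=g(y')$ if and only if $\supp M_y=\supp M_{y'}$. Its coordinates factor through $|\cY|$, so its image is finite. Hence $\supp M$ is rectangular, and Theorem~\ref{thm:main} applies.
\end{proof}

If a monoid $\Gamma$ acts on a variety $Y$, let $Y/\Gamma$ be the colimit of the action in prestacks. Every map from a variety to $Y/\Gamma$ lifts to $Y$, and $|Y/\Gamma|$ is the quotient of $Y(k)$ by the relations $y\sim\gamma y$. A sheaf on $X\times Y/\Gamma$ is a sheaf $M$ on $X\times Y$ with isomorphisms $\gamma^*M\cong M$ satisfying the cocycle condition.

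\begin{definition}\label{def:integral}
Let $\Gamma$ be a group, or $\Gamma=f^\N$ for an endomorphism $f$. In the second case, the submonoids of finite index are by definition the $f^{m\N}$ with $m\geq1$. A \emph{first integral} consists of an integral closed subvariety $Z\subset Y$ and a nonconstant $h\in k(Z)$ with the following property. There is a subgroup, respectively submonoid, $\Gamma'\subset\Gamma$ of finite index such that every $\gamma\in\Gamma'$ maps $Z$ dominantly to itself and satisfies $h\circ\gamma=h$.
\end{definition}

\begin{theorem}\label{thm:dyn}
If there is no first integral, then $Y/\Gamma$ is a K\"unneth prestack. The converse holds if $\Gamma$ is a group or if $f$ is a universal homeomorphism.
\end{theorem}

\begin{proof}
Suppose that $Y/\Gamma$ is not a K\"unneth prestack. By Proposition~\ref{prop:moduli} there is a $\Gamma$-invariant constructible function $g\colon Y(k)\to k$ with infinite image. Let $Y'\subset Y$ be minimal among the closed subsets that are mapped into themselves by $\Gamma$ and on which $g$ has infinite image. For each $c\in k$, the closure of $\{y\in Y'(k):g(y)\neq c\}$ is another such subset, so it equals $Y'$. Thus $g$ is not constant on any nonempty open subset of $Y'$.

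If $\Gamma$ is a group, it permutes the irreducible components of $Y'$. If $\Gamma=f^\N$, minimality shows that $f(Y')$ is dense in $Y'$, and so $Z\mapsto\overline{f(Z)}$ permutes the components. In both cases a component $Z$ is mapped dominantly to itself by some $\Gamma'$ of finite index. By (E1), a power of $g$ agrees with a rational function $h$ on a dense open subset of $Z$. This $h$ is nonconstant and $\Gamma'$-invariant, so it is a first integral.

Conversely, let $(Z,h)$ be a first integral, and assume that $\Gamma$ acts by universal homeomorphisms. The closure of the graph of $h$ in $\A^1\times Y$ is preserved by $\Gamma'$. So the union $G$ of its $\Gamma$-translates is a finite union, and it is a closed subset with $\gamma^{-1}G=G$ for all $\gamma$. The unit sheaf on $\A^1\times Y$ has a unique quotient with support $G$, and by uniqueness this quotient is equivariant. For $y$ in a dense open subset of $Z$, the slice $G_y$ is finite and contains $h(y)$. As $h$ is nonconstant, infinitely many of these slices are distinct. Thus condition (1) of Theorem~\ref{thm:main} fails.
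\end{proof}

\begin{example}\label{ex:dyn}
\begin{enumerate}
\item \emph{Frobenius.} Let $k=\overline\F_q$, let $Y$ be defined over $\F_q$, and let $f$ be its $k$-linear Frobenius. Suppose that $(Z,h)$ is invariant under $f^m$. Replacing $m$ by a multiple, we may assume that $Z$ and $h$ are defined over $\F_{q^m}$. Then $h=h\circ f^m=h^{q^m}$, so $h$ is constant. Hence there is no first integral.

\item \emph{Polarized endomorphisms.} Let $Y$ be projective, and suppose that $f^*\mathcal L\cong\mathcal L^{\otimes a}$ with $\mathcal L$ ample and $a>1$. Suppose that $(Z,h)$ is a first integral. Replace $f$ by an iterate and $Y$ by the normalization of $Z$, of dimension $d\geq1$. Then $f$ is finite of degree $a^d$, and the divisor $E\neq0$ of zeros of $h$ satisfies $f^*E=E$. The projection formula gives
\[
a^{d-1}(E\cdot\mathcal L^{d-1})=\big(f^*E\cdot(f^*\mathcal L)^{d-1}\big)=a^d(E\cdot\mathcal L^{d-1}).
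\]
This is impossible, since $(E\cdot\mathcal L^{d-1})>0$. So $Y/f^\N$ is a K\"unneth prestack. This covers all endomorphisms of $\mathbb P^n$ of degree greater than $1$, in any characteristic.

\item \emph{Dense orbits.} Let $Y\to\cY$ be a chart such that $Y$ is irreducible and every fibre of $Y(k)\to|\cY|$ is Zariski dense. If a constructible function factors through $|\cY|$, each of its nonempty level sets is dense and constructible, so the function is constant. Thus $\cY$ is a K\"unneth prestack by Proposition~\ref{prop:moduli}. This applies to the quotient of a connected algebraic group by a Zariski dense abstract subgroup. It also applies to the quotient of a connected complex Shimura variety by its Hecke correspondences.
\end{enumerate}
\end{example}

\subsection{Fundamental groups}
Let a monoid $\Gamma$ act on a smooth connected variety $Y$ with a base point. The equivariant lisse sheaves form a neutral Tannakian category over $\Lambda$. We denote its Tannaka group by $\pi(Y/\Gamma)$.

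\begin{corollary}\label{cor:pi1}
Let monoids $\Delta$ and $\Gamma$ act on smooth connected pointed varieties $X$ and $Y$. If $Y/\Gamma$ is a K\"unneth prestack, then the projections induce an isomorphism
\[
\pi\big((X\times Y)/(\Delta\times\Gamma)\big)\xrightarrow{\ \cong\ }\pi(X/\Delta)\times\pi(Y/\Gamma).
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:abelian}(ii) to the trivial stratifications of $X$ and $Y$. It shows that every equivariant lisse sheaf on $X\times Y$ is a quotient of an exterior product of equivariant lisse sheaves. So the homomorphism is a closed immersion \cite[Proposition 2.21]{DM}. Restriction to the two slices through the base point gives homomorphisms $i_X$ and $i_Y$ from the two factors to the left side. The map $(g,g')\mapsto i_X(g)\,i_Y(g')$ is a section of the underlying morphism of schemes. A closed immersion with a section is an isomorphism.
\end{proof}

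No condition is imposed on the action of $\Delta$. In case (a) with $\Lambda=\overline\Q_\ell$, passing to groups of connected components gives the product formula for the profinite groups that classify equivariant finite \'etale covers, wild covers included. For the two Frobenii this is a form of Drinfeld's lemma.

\subsection{Weil sheaves}
Let $k=\overline\F_q$. For a quasi-projective $\F_q$-scheme $X_i$, with Frobenius $\phi_i$ on $X_{i,k}$, the Weil prestack of \cite{HRS} is $X_i^\Weil=X_{i,k}/\phi_i^\N$. It is a K\"unneth prestack by Example~\ref{ex:dyn}(1).

For arithmetic D-modules we have not assumed an enhancement on all varieties. The categories in Theorem~\ref{thm:padic} can be defined directly. For a variety $S$, let $\Hol(S)$ be the abelian category of holonomic modules. Its bounded derived $\infty$-category $\D_\hol(S)$ has homotopy category $\D(S)$ by \cite{AbeCaroBeilinson}. The exterior product is exact in both variables on holonomic modules, and a universal homeomorphism induces an exact equivalence on them. The corresponding functors on $\D$ are derived from these exact functors \cite[1.1.3 and Section 2.2]{Abe}. Thus the partial Frobenii define an action of $\Z^n$ on $\D_\hol(X_{1,k}\times\dots\times X_{n,k})$, compatibly with exterior products. We put
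\[
\D_\hol(X_1^\Weil\times\dots\times X_n^\Weil)=\D_\hol(X_{1,k}\times\dots\times X_{n,k})^{h\Z^n}.
\]

\begin{corollary}\label{cor:weil}
In cases \textup{(a)} and \textup{(c)}, the exterior product induces an equivalence
\[
\D(X_1^\Weil)\otimes_{\Perf_\Lambda}\dots\otimes_{\Perf_\Lambda}\D(X_n^\Weil)\xrightarrow{\ \cong\ }\D(X_1^\Weil\times\dots\times X_n^\Weil).
\]
The same holds if $X_1^\Weil$ is replaced by an arbitrary variety over $k$.
\end{corollary}

\begin{proof}
Mapping complexes on the right are the homotopy invariants, under the partial Frobenii, of mapping complexes on the underlying variety. These invariants are finite limits, so (C4) gives full faithfulness.

The category on the right has a bounded t-structure whose heart is the category of sheaves on the product prestack. By Definition~\ref{def:kunneth} and induction on $n$, every object of this heart lies in the thick subcategory generated by $n$-fold exterior products. This gives essential surjectivity. Only the factors with $i\geq2$ need to be K\"unneth prestacks.
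\end{proof}

\subsection{Ind-lisse sheaves}
The cohomology sheaves of moduli of shtukas have infinite rank in general. Xue splits them using their finite generation over a Hecke algebra \cite[Section 3.2]{Xue}. The following version of that step holds for both $\ell$-adic and $p$-adic coefficients. It needs only one partial Frobenius, and the algebra may be arbitrary.

\begin{corollary}
Work in case \textup{(a)} or \textup{(c)}, with $k=\overline\F_q$. Let $X$ and $Y$ be smooth connected varieties with $Y$ defined over $\F_q$, and let $\phi$ be the partial Frobenius of $X\times Y$ on the second factor. Let $M$ be an ind-object of $\Lis(X\times Y)$ with $\phi^*M\cong M$. Suppose that $M$ is generated by a lisse subobject under the action of $\End(M)$. Then every lisse subobject of $M$ is a quotient of an exterior product of lisse sheaves. Hence $\pi(X\times Y)$ acts on $M$ through $\pi(X)\times\pi(Y)$.
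\end{corollary}

\begin{proof}
Every simple subquotient of $M$ is a constituent of the generating subobject, so there are finitely many of them. As $\phi$ is a universal homeomorphism, $\phi^*$ is an autoequivalence of $\Lis(X\times Y)$, and it permutes these simple objects. Each of them therefore descends to a sheaf on $X\times Y/\phi^{m\N}$ for some $m\geq1$. By Example~\ref{ex:dyn}(1) and Theorem~\ref{thm:abelian}(ii), it is a quotient of some $A\bx B$ with $A\in\Lis(X)$.

It follows that the fibres of any lisse subobject $N\subset M$ satisfy $(*)$ for the trivial stratification of $X$. Proposition~\ref{prop:factor}(ii), together with Lemma~\ref{lem:descent} with the factors interchanged, shows that $N$ is a quotient of $P\bx N^x$ for a lisse sheaf $P$ on $X$ and a point $x$.
\end{proof}

\end{document}
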